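\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\pat}{\underline{12}0}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\rmin}{rmin}

\begin{document}

\title[Short proofs for $\underline{12}0$-avoiding sequences]{Short proofs for $\underline{12}0$-avoiding ascent and inversion sequences}
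\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Fu proved two conjectures of Lin and Yan on the vincular pattern $\pat$. The ascent sequences that avoid it, counted by ascents, give the triangular binomial coefficients, and the inversion sequences that avoid it, counted by zeros, give the refined powered Catalan numbers. We give a short proof of each result. The first, together with its refinement by the last entry, is read off from a bijection with tuples of sets. The second is reduced to the recurrence of the Stirling numbers by cutting a sequence after a zero.
\end{abstract}

\keywords{Ascent sequences; inversion sequences; vincular patterns; Stirling numbers; powered Catalan numbers}

\maketitle

\section{Introduction}

Pattern avoidance was brought to ascent sequences by Duncan and Steingr\'imsson~\cite{ds}, and to inversion sequences by Corteel, Martinez, Savage and Weselcouch~\cite{cor} and by Mansour and Shattuck~\cite{mash}. Vincular patterns of length $3$ were then treated by Lin and Yan~\cite{ly} and by Auli and Elizalde~\cite{ae}. Two conjectures from~\cite{ly}, both about the pattern $\pat$, were settled by Lin and Fu~\cite{lf}. The purpose of this paper is to give simpler proofs of both.

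We first fix the terminology. All words have nonnegative integer entries, and $[n]:=\{1,\ldots,n\}$, with $[0]=\emptyset$. A word $e=e_1e_2\ldots e_n$ has length $\len(e)=n$ and last entry $\last(e)=e_n$, and $\zero(e)$ is its number of zeros. An \emph{ascent} is a pair $e_i<e_{i+1}$, whose \emph{bottom} is $e_i$, and $\asc(e)$ is the number of ascents. The word \emph{avoids} $\pat$ if no entry is smaller than an ascent bottom to its left. It is an \emph{inversion sequence} if $e_i<i$ for all $i$, and an \emph{ascent sequence} if $e_1=0$ and
$$
e_{i+1}\le \asc(e_1\ldots e_i)+1\qquad(1\le i<n).
$$
We write $\I_n(\pat)$ and $\A_n(\pat)$ for the sets of $\pat$-avoiding inversion and ascent sequences of length $n$. An ascent sequence is \emph{primitive} if no two adjacent entries are equal. Let $\PP_k$ be the set of primitive $\pat$-avoiding ascent sequences, of any length, with $k$ ascents.

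The first result concerns the \emph{triangular binomial coefficients}~\cite[A098568]{oeis}. Formula~\eqref{eq:T} is~\cite[Conj.~3.4]{ly}, and~\eqref{eq:f} is the refinement~\cite[Thm.~2.3]{lf} from which Lin and Fu derived it.

\begin{theorem}[Lin and Fu~\cite{lf}]\label{thm:asc}
For $0\le k<n$,
\begin{equation}\label{eq:T}
|\{e\in\A_n(\pat):\asc(e)=k\}|=\binom{\binom{k+2}{2}+n-k-2}{n-k-1}.
\end{equation}
Moreover, for $0\le i\le k$,
\begin{equation}\label{eq:f}
\sum_{e\in\PP_k,\ \last(e)=i}x^{\len(e)-k-1}=(1+x)^{\binom i2}\prod_{\ell=i+1}^{k}\bigl((1+x)^\ell-1\bigr).
\end{equation}
\end{theorem}

In~\cite{lf}, removing the last decreasing run gives a recurrence for the left side of~\eqref{eq:f}, and the product is checked against this recurrence by an inductive computation. We keep the removal of the last run, but need neither the recurrence nor the computation. We encode $\PP_k$ by tuples of arbitrary sets $S_j\subseteq[j]$, $0\le j\le k$, so that the last entry becomes the index of the last empty set. Each set then contributes its own factor to~\eqref{eq:f}.

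The second result concerns the array defined by $c_{1,1}=1$, $c_{n,0}=0$ and
\begin{equation}\label{eq:c}
c_{n+1,k}=c_{n,k-1}+k\sum_{j=k}^{n}c_{n,j}\qquad(n\ge1,\ 1\le k\le n+1).
\end{equation}
Its row sums are the \emph{powered Catalan numbers}~\cite[A113227]{oeis}; see~\cite{bbgr}. Corteel et al.~\cite{cor} showed that $c_{n,k}$ counts $110$-avoiding inversion sequences by zeros, and Beaton and Britt~\cite{bb} have just shown that it counts $\underline{23}14$-avoiding permutations by right-to-left minima. The following statement was~\cite[Conj.~2.20]{ly}.

\begin{theorem}[Lin and Fu~\cite{lf}]\label{thm:inv}
For $1\le k\le n$, exactly $c_{n,k}$ sequences in $\I_n(\pat)$ have $k$ zeros.
\end{theorem}

The proof in~\cite{lf} grows sequences on the left, as in~\cite{cor,bbgr} (see also~\cite{tes}). This creates occurrences of the pattern, which are removed by an iterative shifting algorithm, and a second algorithm is needed to invert the first. Our proof rearranges nothing. We cut a sequence after one of its zeros, count the left pieces by Stirling numbers, and never have to count the right pieces. The proofs in~\cite{lf} are the only earlier proofs of the two theorems that we know of, and none of the results of that paper is assumed here.

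Theorem~\ref{thm:asc} is proved in Section~\ref{sec:asc} and Theorem~\ref{thm:inv} in Section~\ref{sec:inv}. The two sections are independent. Section~\ref{sec:ref}, which is not needed for either proof, records two refinements that the same arguments give.

\section{On $\pat$-avoiding ascent sequences}\label{sec:asc}

We start from the decomposition that underlies~\cite[Lem.~2.2]{lf}. For a finite set $D$ of integers, let $D^{\downarrow}$ be the word that lists $D$ in decreasing order. A dot denotes concatenation.

\begin{lemma}\label{lem:run}
Let $k\ge1$. The elements of $\PP_k$ are, each exactly once, the words $e'\cdot D^{\downarrow}\cdot i$ with $e'\in\PP_{k-1}$, $0\le i\le k$ and $D\subseteq[k]\setminus[i]$, such that
\begin{equation}\label{eq:cond}
\last(e')\le i,\qquad\text{and}\qquad D\ne\emptyset\ \text{ if }\last(e')=i.
\end{equation}
\end{lemma}

\begin{proof}
Cutting an element of $\PP_k$ at its last ascent leaves a prefix $e'\in\PP_{k-1}$ and a nonempty strictly decreasing word $R=D^{\downarrow}\cdot i$. Conversely, take any such $e'$ and $R$. For $e'\cdot R$ to have $k$ ascents, the junction must be an ascent. Suppose it is. Then $e'\cdot R$ is a primitive ascent sequence if and only if the first entry of $R$ is at most $k$. Its largest ascent bottom is $\last(e')$, because $e'$ avoids $\pat$, so it avoids $\pat$ if and only if $\last(e')\le i$. Finally, when $\last(e')\le i$, the junction is an ascent unless $\last(e')=i$ and $D=\emptyset$.
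\end{proof}

Let $\G_k$ be the set of all tuples $S=(S_0,S_1,\ldots,S_k)$ with $S_j\subseteq[j]$. Since $S_0$ is always empty, we may define
$$
\gap(S):=\max\{j:S_j=\emptyset\}\qquad\text{and}\qquad \|S\|:=|S_0|+\cdots+|S_k|.
$$

\begin{theorem}\label{thm:bij}
For each $k\ge0$ there is a bijection $\phi:\PP_k\to\G_k$ such that
$$
\gap(\phi(e))=\last(e)\qquad\text{and}\qquad\|\phi(e)\|=\len(e)-k-1.
$$
\end{theorem}

Both formulas of Theorem~\ref{thm:asc} can be read off from this.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:asc}}]
A tuple has $\gap(S)=i$ when $S_0,\ldots,S_{i-1}$ are arbitrary, $S_i$ is empty, and $S_{i+1},\ldots,S_k$ are nonempty. This is~\eqref{eq:f}. Taking all tuples instead gives
$$
\sum_{e\in\PP_k}x^{\len(e)}=x^{k+1}(1+x)^{\binom{k+1}{2}}.
$$
Repeating an entry in place affects neither the number of ascents, nor the ascent sequence condition, nor the avoidance of $\pat$. So we drop primitivity by substituting $x/(1-x)$ for $x$. The result is $x^{k+1}(1-x)^{-\binom{k+2}{2}}$, and its coefficient of $x^n$ is~\eqref{eq:T}.
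\end{proof}

It remains to construct $\phi$. The rule is that a run ending in $i$ takes over the contents of the set $S_i$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:bij}}]
For $k=0$, send the only sequence $0$ to the only tuple $(\emptyset)$. Let $k\ge1$, suppose that $\phi$ has been constructed on $\PP_{k-1}$, and fix $0\le i\le k$. Write each $e\in\PP_k$ with last entry $i$ as $e'\cdot D^{\downarrow}\cdot i$, as in Lemma~\ref{lem:run}, and put $S=\phi(e')\in\G_{k-1}$.

If $i=k$, then $D=\emptyset$ and $S$ is arbitrary. We set $\phi(e):=(S_0,\ldots,S_{k-1},\emptyset)$, which gives each tuple of $\G_k$ with gap $k$ exactly once.

If $i<k$, then, as $\last(e')=\gap(S)$, condition~\eqref{eq:cond} says precisely that $S_{i+1},\ldots,S_{k-1}$ and $S_i\cup D$ are nonempty. We set
\begin{equation}\label{eq:phi}
\boxed{\ \phi(e):=(S_0,\ldots,S_{i-1},\ \emptyset,\ S_{i+1},\ldots,S_{k-1},\ S_i\cup D).\ }
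\end{equation}
A subset of $[k]$ splits in exactly one way into $S_i\subseteq[i]$ and $D\subseteq[k]\setminus[i]$, so this gives each tuple of $\G_k$ with gap $i$ exactly once.

In both cases $\|\phi(e)\|=\|S\|+|D|=\len(e)-k-1$.
\end{proof}

\begin{example}
The sequence $e=0/10/21/31/2/543\in\PP_5$, cut here at its ascents, is encoded run by run as follows.
$$
\begin{array}{c|cccccc}
\text{run}&S_0&S_1&S_2&S_3&S_4&S_5\\\hline
0&\emptyset\\
10&\emptyset&\{1\}\\
21&\emptyset&\emptyset&\{1,2\}\\
31&\emptyset&\emptyset&\{1,2\}&\{3\}\\
2&\emptyset&\emptyset&\emptyset&\{3\}&\{1,2\}\\
543&\emptyset&\emptyset&\emptyset&\emptyset&\{1,2\}&\{3,4,5\}
\end{array}
$$
To undo the last step, note that the last empty set is $S_3$. Hence the last run ends in $3$, its other entries form $S_5\setminus[3]=\{4,5\}$, and $S_5\cap[3]=\{3\}$ returns to $S_3$.
\end{example}

A tuple in $\G_k$ is a triangular $01$-matrix. In this form $\phi$ is in the spirit of the matrix encodings of unrestricted ascent sequences by Dukes and Parviainen~\cite{dp}, whose construction is also recursive, and by Dukes and Sagan~\cite[Sec.~8.1]{dsa}, who also cut at the ascents.

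\section{On $\pat$-avoiding inversion sequences}\label{sec:inv}

If a $\pat$-avoiding word ends in $0$, then all its ascent bottoms are $0$, and an ascent with bottom $0$ places no restriction on later entries. Therefore,
\begin{equation}\label{eq:cut}
\text{if $u$ ends in $0$, then $u\cdot w$ avoids $\pat$ if and only if both $u$ and $w$ do.}
\end{equation}

We first count the left pieces $u$. Let $\stir mk$ be the Stirling number that counts partitions of $[m]$ into $k$ blocks. That the left pieces of a given length are counted by a Bell number is known~\cite{ly}, \cite[Sec.~4]{lf}; we need to keep track of their zeros.

\begin{lemma}\label{lem:stir}
For $m,k\ge0$, exactly $\stir mk$ sequences in $\I_{m+1}(\pat)$ end in $0$ and have $k+1$ zeros.
\end{lemma}

\begin{proof}
This is clear if $m=0$ or $k=0$. Otherwise write the sequence as $u\cdot w\cdot 0$, where $u$ ends at the $k$-th zero and has length $r+1$, with $0\le r<m$. By induction on $k$, there are $\stir r{k-1}$ choices for $u$. The word $w$ has $m-1-r$ entries, all positive. By~\eqref{eq:cut}, the pattern is avoided exactly when $w$ is weakly decreasing, and the inversion sequence condition then says that the entries of $w$ lie in $[r+1]$. So $w$ is a multiset of size $m-1-r$ on $[r+1]$, and there are $\binom{m-1}{r}$ of these. The total is
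$$
\sum_{r=0}^{m-1}\binom{m-1}{r}\stir r{k-1}=\stir mk,
$$
as one sees by choosing the $r$ elements of $[m]$ outside the block that contains $m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:inv}}]
Let $z_{n,k}$ be the number of sequences in $\I_n(\pat)$ with $k$ zeros. Clearly $z_{1,1}=1$ and $z_{n,0}=0$, so it suffices to verify~\eqref{eq:c}. Fix $n,k\ge1$. For $0\le m\le n$, let $h_m$ be the number of $\pat$-avoiding words $w=w_{m+1}\ldots w_n$ with $0\le w_i<i$. Thus $h_0=|\I_n(\pat)|$ and $h_n=1$.

Take a sequence of length $n$ with \emph{at least} $k$ zeros, and cut it after its $k$-th zero, say at position $m$. By~\eqref{eq:cut} and Lemma~\ref{lem:stir},
\begin{equation}\label{eq:atleast}
\sum_{j\ge k}z_{n,j}=\sum_{m=1}^{n}\stir{m-1}{k-1}h_m.
\end{equation}
Next take a sequence $e$ of length $n+1$ with \emph{exactly} $k$ zeros, and again cut it after its $k$-th zero, say at position $m+1$. The entries after the cut satisfy $1\le e_{i+1}\le i$, so putting $w_i=e_{i+1}-1$ turns the possible right pieces into the words counted by $h_m$. Hence
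\begin{equation}\label{eq:exactly}
z_{n+1,k}=\sum_{m=0}^{n}\stir{m}{k-1}h_m.
\end{equation}
For $k=1$ this reads $z_{n+1,1}=h_0=\sum_{j\ge1}z_{n,j}$, as required. For $k\ge2$ the term $m=0$ vanishes. Substituting the Stirling recurrence
\begin{equation}\label{eq:stir}
\stir m{k-1}=\stir{m-1}{k-2}+(k-1)\stir{m-1}{k-1}
\end{equation}
into~\eqref{eq:exactly} and applying~\eqref{eq:atleast} twice, we get
\[
z_{n+1,k}=\sum_{j\ge k-1}z_{n,j}+(k-1)\sum_{j\ge k}z_{n,j}=z_{n,k-1}+k\sum_{j\ge k}z_{n,j}.\qedhere
\]
\end{proof}

\begin{example}
For $n=4$ we have $(h_0,\ldots,h_4)=(23,23,12,4,1)$. By~\eqref{eq:atleast}, $12+4+1=17$ sequences in $\I_4(\pat)$ have at least two zeros, and $4+3\cdot1=7$ have at least three. By~\eqref{eq:exactly}, $z_{5,3}=12+3\cdot4+7\cdot1=31$, which is $17+2\cdot7$.
\end{example}

\section{Two refinements}\label{sec:ref}

The bijection $\phi$ moves entries between sets without changing their values. This gives a multivariate form of the count of $\PP_k$.

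\begin{proposition}
For $k\ge0$,
$$
\sum_{e\in\PP_k}\ \prod_{j:\,e_j>e_{j+1}}x_{e_j}=\prod_{v=1}^{k}(1+x_v)^{k+1-v}.
$$
\end{proposition}

\begin{proof}
Call $e_j$ a descent top if $e_j>e_{j+1}$. Appending $D^{\downarrow}\cdot i$ adds the elements of $D$ both to the descent tops and, by~\eqref{eq:phi}, to the tuple. So the descent tops of $e$ form the multiset union of the sets in $\phi(e)$. The value $v$ may be placed freely in each of $S_v,\ldots,S_k$.
\end{proof}

From their algorithm, Lin and Fu also obtained an equidistribution with the set $\I_n(110)$ of inversion sequences having no $a<b<c$ with $e_a=e_b>e_c$. It follows from our argument as well. Let $\rmin(e)$ be the number of entries of $e$ that are strictly smaller than all later entries.

\begin{proposition}[{Lin and Fu~\cite[Prop.~3.4]{lf}}]
The joint distributions of $\last$, $\zero$ and $\rmin$ on $\I_n(\pat)$ and on $\I_n(110)$ coincide.
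\end{proposition}

\begin{proof}
For either class, let $Z_{n,k}$ be the sum of the weights $s^{\last(e)}t^{\rmin(e)}$ over its sequences of length $n$ with $k$ zeros. Let $\Lambda$ be the linear map that multiplies $s^at^b$ by $s$ if $a>0$ and fixes it if $a=0$. The classes agree for $n=1$, so it is enough to show that both satisfy
\begin{equation}\label{eq:Z}
Z_{n+1,k}=\Lambda\bigl(Z_{n,k-1}+(k-1)Z_{n,k}\bigr)+st\Bigl(\sum_{j\ge k}Z_{n,j}+(k-1)\sum_{j>k}Z_{n,j}\Bigr).
\end{equation}

Consider $\pat$, and let $w^+$ be $w$ with every entry increased by $1$. For $k=1$, the sequences on the left of~\eqref{eq:Z} are the $0\cdot w^+$ with $w\in\I_n(\pat)$, and the identity is clear. For $k\ge2$ and each fixed $w$, identity~\eqref{eq:stir} matches the sequences $u\cdot w^+$ of length $n+1$ with sequences $u'\cdot w$ of length $n$. Here $u$ and $u'$ end in $0$, $u$ has $k$ zeros, and $u'$ has either $k-1$ zeros (used once) or $k$ zeros (used $k-1$ times). The weight of $u\cdot w^+$ comes from that of $u'\cdot w$ by applying $\Lambda$ if $w$ has no zero, and by multiplying by $st$ otherwise. Summing over $w$ gives~\eqref{eq:Z}.

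For $110$ we use the construction of~\cite{cor}. Every inversion sequence of length $n+1$ arises exactly once from an inversion sequence $e$ of length $n$ by raising all positive entries and some zeros by $1$, and then prepending $0$. The result avoids $110$ if and only if $e$ does and no unraised zero is preceded by two raised zeros. Suppose that $e$ has $j$ zeros, of which $k-1$ stay unraised. If the last zero is unraised, the weight changes by $\Lambda$; there is one choice when $j=k-1$, there are $k-1$ when $j=k$, and there are none otherwise. If the last zero is raised, the weight is multiplied by $st$. The unraised zeros are then either the first $k-1$ zeros, which requires $j\ge k$, or the first $k$ zeros with one of the first $k-1$ omitted, which requires $j>k$. This is~\eqref{eq:Z} again.
\end{proof}

\end{document}
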